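\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{notat}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PU}{\mathrm{PU}(2,1)}
\newcommand{\Dev}{\mathrm{Dev}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tr}{\operatorname{tr}}

\title{Spherical CR Dehn Surgeries from an Embedded Tube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M$ be a spherical CR manifold with an end modeled on a horotube. Acosta's surgery theorem extends small deformations of its structure to fillings of $M$. We give a short proof: the filling piece is the complement of a tube in $S^1\times S^2$ or in a lens space, and one estimate on eigenvalues shows that the tube is embedded. The original statement needs two corrections. The unipotent peripheral holonomy must be horizontal, and the filling by a torus knot complement requires $|pq(p-q)|/n^2$ to be small. We prove that neither condition can be dropped.
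\end{abstract}

\section{Introduction}

Thurston proves his hyperbolic Dehn surgery theorem \cite{Thu} by deforming the structure on a compact core and closing up its boundary with a solid torus. There are two analogues for spherical CR structures, whose model is the action of $\PU$ on $S^3=\partial_\infty\mathbb{H}^2_\C$. The theorem of Schwartz \cite{Sch} gives uniformizable structures and assumes, among other things, that the peripheral subgroups converge geometrically. Weisman \cite{Wei} has generalized its group theoretic part under an assumption of the same kind. The theorem of Acosta \cite{Aco} only asks that the holonomy representations be close, and says nothing about uniformizability. We prove it in the following form, made precise in Theorem \ref{main}.

\begin{thm*}
Suppose that an end of $M$ is the quotient of a horotube by a horizontal unipotent element $U_0$. Consider a small deformation of the holonomy whose peripheral part is generated by an element $U$ near $U_0$. The deformed structure extends:
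\begin{enumerate}
\item to the Dehn surgery of type $(0,1)$, if $U$ is loxodromic;
\item to the Dehn surgery of type $(n,\pm p)$, if $U$ is elliptic of type $(\frac pn,\frac{\pm1}n)$;
\item to the union of $M$ and a torus knot complement in a lens space, if $U$ is elliptic of type $(\frac pn,\frac qn)$ with $|p|,|q|>1$ and $\kappa=|pq(p-q)|/n^2$ is small.
\end{enumerate}
\end{thm*}

This is less than what is stated in \cite{Aco}, where $U_0$ may be vertical and $\kappa$ is arbitrary. That statement is false. For a vertical $U_0$, we give an example in which the surgery of item 2 has no spherical CR structure at all with the prescribed holonomy. When $\kappa$ is large, we show that no structure close to the initial one extends as in item 3; this already happens for the figure eight knot complement. The Dehn surgeries of that manifold in \cite{Aco} use items 1 and 2 with a horizontal $U_0$, so the restrictions do not concern them.

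The plan of deforming the structure and then gluing a piece of $S^3/\langle U\rangle$ is due to Schwartz and Acosta. In \cite{Aco} it is carried out by following an annulus under the flow of $U$, showing that it is unlinked from the invariant circles, and treating each type of $U$ separately. The orbit of the annulus is taken there to be embedded, and this is the step that can fail. We follow a disc instead. In a cyclic basis, points of the disc become polynomials, and the time needed to return to the disc is a divided difference of their logarithms. This proves that the disc sweeps out an embedded tube, in the three cases at once, and the filling piece is its complement. The computation is reminiscent of the Fatou coordinates of parabolic implosion \cite{Dou}. Late returns are the phenomenon behind J\o rgensen's rank two limits of cyclic groups; see \cite{JM}, and \cite{MP} for complex hyperbolic space.

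Section \ref{gen} describes the flows that we use, and Section \ref{surg} states the theorem. Section \ref{ex} contains the counterexamples. The proof of the theorem is in Section \ref{pf}, which does not depend on Section \ref{ex}.

\section{Generalities on $\partial_\infty\mathbb{H}^2_\C$ and its flows}\label{gen}

The facts in this section are standard; see \cite{Gol}. The sphere $S^3$ is the set of null lines of a Hermitian form of signature $(2,1)$. In the ball model it is $\{|z_1|^2+|z_2|^2=1\}$, and we orient it as the boundary of the ball. In the Siegel model it consists of $\infty=[1:0:0]$ and the points $(z,s)=[-\frac12(|z|^2+is):z:1]$, where $(z,s)\in\C\times\R$. We write $S^1=\R/\Z$.

\subsection{Unipotent flows}

Let $U_0=\exp X_0$, with $X_0\in\mathfrak{su}(2,1)$ nilpotent and nonzero. Up to conjugation, $U_0$ fixes $\infty$ and is of one of two kinds.
\begin{itemize}
\item It is \emph{horizontal} if $X_0^2\ne0$. Then $\exp(tX_0)$ adds $t$ to $z$, and the projective line $\ker X_0^2$ meets $S^3$ only at $\infty$. We set $\Pi=\{\operatorname{Re}z=0\}$.
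\item It is \emph{vertical} if $X_0^2=0$. Then $\exp(tX_0)$ adds $\pm t$ to $s$. We set $\Pi=\{s=0\}$.
\end{itemize}
In both cases $F_0(t,x)=\exp(tX_0)x$ is a diffeomorphism from $\R\times\Pi$ to $S^3\setminus\{\infty\}$. It identifies $(S^3\setminus\{\infty\})/\langle U_0\rangle$ with $S^1\times\Pi$.

\subsection{Loxodromic and elliptic flows}\label{flows}

An element $U$ near $U_0$ has a logarithm $X$ near $X_0$, whose eigenvalues are near $0$. We write $\phi_t=\exp(tX)$.

If $U$ is loxodromic, then $\phi_t(z,s)=(e^{(a+ib)t}z,e^{2at}s)$ in suitable Siegel coordinates, with $a>0$. Two eigenvalues of $X$ differ by the real number $2a$. We let $Q$ be the quotient by $\langle U\rangle$ of the complement of the two fixed points. Thus $Q\simeq S^1\times S^2$, and the flow rotates the first factor.

Let $n>0$, $p$, $q$ be pairwise coprime integers with $|p|\ge|q|\ge1$. We say that $U$ is \emph{elliptic of type $(\frac pn,\frac qn)$} if, in suitable ball coordinates,
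\[\phi_t(z_1,z_2)=(e^{2i\pi pt/n}z_1,\,e^{2i\pi qt/n}z_2).\]
The eigenvalues of $X$ are then of the form
\begin{equation}\label{eig}
\mu,\qquad \lambda=\mu+2i\pi p/n,\qquad \lambda'=\mu+2i\pi q/n,
\end{equation}
and we set
\begin{equation}\label{kappa}
\kappa=\frac{|pq(p-q)|}{n^2}=\frac{|q|}{4\pi^2}\,|\lambda-\mu|\,|\lambda-\lambda'|.
\end{equation}
The orbits other than the two coordinate circles are $(p,q)$ torus knots. Any two distinct orbits of least period $n$ have linking number $pq$. We let $Q=S^3/\langle U\rangle$, which is the lens space $L(n,\alpha)$ with $\alpha\equiv p^{-1}q \bmod n$. The flow makes $Q$ a Seifert manifold over a sphere with cone points of orders $|p|$ and $|q|$. We denote by $V(p,q,n)$ the exterior of a regular fiber. It is the complement of a torus knot in $L(n,\alpha)$.

\section{Surgeries}\label{surg}

\subsection{The Ehresmann-Thurston principle}

Let $M$ be a compact $3$-manifold bounded by tori, and let $M^+=M\cup(\partial M\times[0,1[)$. Suppose that $M^+$ has a spherical CR structure, with developing map $\Dev_0$ and holonomy $\rho_0$. We use the following classical result \cite{Thu,BG}.

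\begin{thm}[Ehresmann-Thurston]\label{ET}
Let $M'\subset M^+$ be a compact core. Every representation $\rho:\pi_1(M)\to\PU$ close enough to $\rho_0$ is the holonomy of a structure on $M'$. Its developing map can be chosen to converge to $\Dev_0$, in the $C^1$ topology on compact sets, as $\rho\to\rho_0$.
\end{thm}

\subsection{Horotubes and the marking}\label{mark}

A \emph{$U_0$-horotube} is the preimage in $S^3\setminus\{\infty\}$ of the complement of a compact subset of $S^1\times\Pi$. Fix a component $T$ of $\partial M$, and make two hypotheses.
\begin{enumerate}
\item[(H1)] The group $\rho_0(\pi_1(T))$ is generated by a unipotent element $U_0\neq\Id$.
\item[(H2)] For some $r$, the map $\Dev_0$ identifies the end $T\times\,]r,1[$ with the quotient of a $U_0$-horotube by $\langle U_0\rangle$, a neighborhood of infinity in $S^1\times\Pi$.
\end{enumerate}

Choose a Euclidean norm on $\Pi$ such that this end contains $S^1\times\{|x|\ge1\}$. Let $D_1$ and $D$ be the closed discs of radii $1$ and $2$. The torus $S^1\times\partial D$ bounds a product neighborhood of the end, so it carries the fundamental group of $T\times\,]r,1[$. An incompressible torus in $T\times[0,1]$ is parallel to the boundary \cite[\S3]{Wal}. We may therefore enlarge $M$ by a collar and assume that $T=S^1\times\partial D$.

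\begin{notat}
Let $l$ be the class of $S^1\times\{x\}$, for $x\in\partial D$. Let $m$ be the class of $\{0\}\times\partial D$, oriented so that $l$, $m$ and the normal pointing out of $M$ form a direct basis. Equivalently, $m$ turns negatively around the flow line through the center of $D$. This is the marking of \cite{Aco}. The \emph{Dehn surgery of type $(a,b)$} is the one that kills $al+bm$. In $M\cup V(p,q,n)$, the curve $l$ is glued to a fiber and $m$ to a meridian of the removed fiber.

We denote by $\mathcal R_1$ the space of representations with $\rho(m)=\Id$. For $\rho\in\mathcal R_1$ near $\rho_0$, we set $U=\rho(l)$.
\end{notat}

\begin{rem}
The injectivity of the identification in (H2) and the equation $\rho(m)=\Id$ are implicit in the statement of \cite{Aco} and explicit in its proof.
\end{rem}

\subsection{The tube}

For $U$ near $U_0$ the disc $D$ is transverse to the flow. Hence
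\[F:\R\times D\to S^3,\qquad F(t,x)=\phi_t(x),\]
is a local diffeomorphism, and $F(t+1,x)=UF(t,x)$. It defines a structure on the \emph{tube} $W=S^1\times D$. When $Q$ is defined, $F$ induces a local isomorphism $\iota:W\to Q$.

The set $A=S^1\times\{1\le|x|\le2\}$ is a collar of $T$ both in $M$ and in $W$. Its two structures can be joined by a convex combination.

\begin{lemma}\label{interp}
Let $(\Dev,\rho)$ be a structure on $M$ close enough to $(\Dev_0,\rho_0)$, with $\rho\in\mathcal R_1$. There is a structure on $A$ given by $F$ near either prescribed component of $\partial A$, and by $\Dev$ near the other one.
\end{lemma}

\begin{proof}
Since $\rho(m)=\Id$, the map $\Dev$ is defined on $\R\times\{1\le|x|\le2\}$. Extend $F$ to a larger disc by the same formula. On compact sets, $\Dev$ and $F$ are both $C^1$-close to the embedding $F_0$. By equivariance, $\Dev=F\circ\psi$, where $\psi$ is $C^1$-close to the identity and commutes with $t\mapsto t+1$. Fix a smooth function $\chi$ of $|x|$, equal to $1$ near the prescribed component and to $0$ near the other. The map $\psi'=(1-\chi)\psi+\chi\,\mathrm{id}$, with values in $\R\times\Pi$, has the same two properties as $\psi$. So $F\circ\psi'$ is the required developing map.
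\end{proof}

\subsection{The surgery theorem}

\begin{thm}\label{main}
Assume \textup{(H1)} and \textup{(H2)}. There are a neighborhood $\Omega$ of $\rho_0$ in $\mathcal R_1$ and a number $\delta>0$ such that every $\rho\in\Omega$ is the holonomy of a spherical CR structure on $M$, close to the initial one. If $U_0$ is horizontal, this structure extends:
\begin{enumerate}
\item to the Dehn surgery of type $(0,1)$, when $U$ is loxodromic;
\item to the Dehn surgery of type $(n,\pm p)$, when $U$ is elliptic of type $(\frac pn,\frac{\pm1}n)$;
\item to $M\cup V(p,q,n)$, when $U$ is elliptic of type $(\frac pn,\frac qn)$ with $|p|,|q|>1$ and $\kappa<\delta$.
\end{enumerate}
For any unipotent $U_0$ and any value of $\kappa$, the same conclusions hold whenever $\iota$ is injective.
\end{thm}

\begin{rem}\label{bdd}
The eigenvalues of $X$ tend to $0$ as $\rho\to\rho_0$. By \eqref{kappa}, for any given bound on $|q|$, the condition $\kappa<\delta$ is automatic once $\Omega$ is small enough.
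\end{rem}

\section{Deformations that do not extend}\label{ex}

The only purpose of this section is to show that the restrictions in Theorem \ref{main} are needed.

\subsection{The tube has to be embedded}

We start with a case of a classical covering argument \cite{KP,FG}. Let $\mathcal C$ be a $\C$-circle, the intersection of $S^3$ with a complex line meeting the ball. Its stabilizer is $\mathrm U(1,1)$. We identify $O=S^3\setminus\mathcal C\simeq S^1\times\R^2$ with $\{v\in\C^{1,1}\mid\langle v,v\rangle=-1\}$ by $v\mapsto[v:1]$.

\begin{lemma}\label{cover}
Let $Y$ be a closed connected spherical CR manifold whose holonomy preserves $\mathcal C$. Its developing map is either injective or a universal covering of $O$.
\end{lemma}

\begin{proof}
The group $\mathrm U(1,1)$ is transitive on $O$ with compact stabilizers, so it preserves a Riemannian metric $g$. For fixed $v\in O$, the ratio $\|h\|/\|hv\|$ is bounded on $\mathrm U(1,1)$. Hence the derivatives of all $h$ at $v$ are bounded for the spherical metric, and we can scale $g$ to be larger than that metric.

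Choose a compact set $E\subset\widetilde Y$ meeting every orbit of $\pi_1(Y)$. For some $\epsilon>0$ and all $y\in E$, the map $\Dev$ has a section through $y$ over the spherical $\epsilon$-ball around $\Dev(y)$. If $\Dev(y)\in O$, this ball contains the $g$-ball of radius $\epsilon$. By equivariance, sections over these $g$-balls exist through all points of $\Dev^{-1}(O)$. So $\Dev^{-1}(O)\to O$ is a covering. It is connected, because $\Dev^{-1}(\mathcal C)$ has codimension $2$.

If $\Dev^{-1}(\mathcal C)$ is empty, the covering is universal. Otherwise a small meridian of $\mathcal C$, which generates $\pi_1(O)$, lifts to a loop. The covering then has degree one, and the open map $\Dev$, being injective on a dense open set, is injective.
\end{proof}

\begin{prop}\label{nec}
Let $(\Dev,\rho)$ be any structure on $M$ close enough to $(\Dev_0,\rho_0)$, with $\rho\in\mathcal R_1$ and $U$ loxodromic or elliptic of type $(\frac pn,\frac qn)$. If it extends to the corresponding manifold $M\cup N$ of Theorem \ref{main}, then $\iota$ is injective on $S^1\times D_1$.
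\end{prop}

\begin{proof}
By Lemma \ref{interp}, $W$ has a structure given by $F$ on $S^1\times D_1$ and by $\Dev$ near $T$. It extends to $Y=W\cup N$. This manifold is $S^1\times S^2$ or a lens space, and $\pi_1(Y)$ is generated by $l$, which has the same order as $U$. The holonomy group $\langle U\rangle$ preserves a $\C$-circle and $\widetilde Y$ is not contractible. By Lemma \ref{cover}, the developing map is injective. So $F$ is injective on $\R\times D_1$, or on $(\R/n\Z)\times D_1$ in the elliptic case.
\end{proof}

\subsection{Large values of $\kappa$}

\begin{cor}\label{large}
Assume \textup{(H1)} and \textup{(H2)}. There is a constant $\Delta$ such that, if $U$ is of type $(\frac pn,\frac qn)$ with $|q|>1$ and $\kappa>\Delta$, no structure with holonomy $\rho\in\mathcal R_1$ that is close enough to the initial one extends to $M\cup V(p,q,n)$.
\end{cor}

\begin{proof}
Choose $k$ with $kp\equiv1\bmod q$, and let $\tau=kn/q$. Then $\phi_\tau(z_1,z_2)=(e^{2i\pi/q}z_1,z_2)$. With the notation \eqref{eig}, this map is represented by
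\[\Id+(e^{2i\pi/q}-1)\frac{(X-\mu)(X-\lambda')}{(\lambda-\mu)(\lambda-\lambda')},\]
which is $\Id+O(1/\kappa)$ by \eqref{kappa}. For large $\kappa$, it sends the center of $D$ into $F([-\frac12,\frac12]\times D_1)$. But the distance from $\tau$ to $n\Z$ is at least $n/|q|>1$. So $F$ is not injective on $(\R/n\Z)\times D_1$, and Proposition \ref{nec} applies.
\end{proof}

Such representations do accumulate on $\rho_0$. Take the shell $M=S^1\times\{\frac12\le|x|\le2\}$, for which every $U$ near $U_0$ occurs. Arbitrarily near $U_0$ there is an elliptic element with distinct eigenvalues, and perturbing it changes its two angles freely. Using the prime number theorem, approximate it by elements of type $(\frac pn,\frac qn)$, where $n$, $|p|$, $|q|$ are distinct primes and $n\to\infty$. Then $\kappa=n\,|\frac pn\cdot\frac qn\cdot\frac{p-q}n|\to\infty$.

The same argument applies to the structure of Deraux and Falbel on the figure eight knot complement \cite{DF}. Indeed, its holonomy lies in a continuous family in $\mathcal R_1$ in which $\tr U$ takes all complex values near $3$; see \cite[\S5]{FGK} and \cite[\S4]{Aco}.

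\begin{rem}
Corollary \ref{large} concerns the structures that the Ehresmann-Thurston principle provides, which are the ones considered in \cite{Aco}. We do not know whether, for horizontal $U_0$ and large $\kappa$, some distant structure with the same holonomy could extend.
\end{rem}

\subsection{Vertical peripheral holonomy}

Let $U_0$ be vertical. Item 1 then fails for the nearby structures on the shell. The nilpotent $X_0$ is a limit of elliptic elements of $\mathfrak{su}(1,1)$. Adding small central elements of $\mathfrak u(1,1)$, we find $X_1$ arbitrarily near $X_0$ whose flow is $(e^{\pm2i\pi t/k}z_1,z_2)$ in some ball coordinates, for a large integer $k$. It commutes with the generator $Z$ of a loxodromic flow along the line $z_1=0$. For $X=X_1+\epsilon Z$, the element $U$ is loxodromic and $\phi_k\to\Id$ as $\epsilon\to0$. So $\iota$ is not injective on $S^1\times D_1$, and Proposition \ref{nec} applies.

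Item 2 fails in a stronger sense.

\begin{prop}\label{false}
There is a manifold $M$ with one incompressible boundary torus, satisfying \textup{(H1)} and \textup{(H2)}, and representations $\rho_n\to\rho_0$ in $\mathcal R_1$, for large odd $n$, with the following properties. The element $\rho_n(l)$ is of type $\pm(\frac2n,\frac1n)$, and no spherical CR structure on a Dehn surgery of type $(n,\pm2)$ has holonomy inducing $\rho_n$.
\end{prop}

\begin{proof}
Write $O=\{v\in\C^2\mid\operatorname{Im}(v_1\overline{v_2})=1\}$, so that $\mathrm U(1,1)$ consists of the unit multiples of elements of $\mathrm{SL}_2(\R)$. The map $v\mapsto v_1/v_2$ is a circle fibration over the upper half plane. Set
\[w=2\cos\frac\pi{10},\quad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad U_0=\begin{pmatrix}1&w\\0&1\end{pmatrix},\quad a=iJ,\quad b=iJU_0.\]
Then $a^2=b^{10}=\Id$ and $ab=U_0$. So $\Gamma=\langle a,b\rangle$ projects isomorphically onto the Hecke triangle group $(2,10,\infty)$, which is $\Z/2*\Z/10$. On the fibers over their fixed points, $a$ and $b$ act by $-1$ and $e^{3i\pi/5}$, of orders $2$ and $10$. Hence $\Gamma$ acts freely, and $O/\Gamma$ is the interior of a Seifert manifold $M$ over a disc with two cone points. Its end is the quotient by $\langle U_0\rangle$ of the horotube $\{|v_2|<\epsilon\}$, and $m$ is a regular fiber.

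Let $\theta=2\pi/n$, and let $\beta>\gamma$ satisfy $\beta+\gamma=w$ and $\beta\gamma=\sin^2\theta$. The matrix
\[U=\begin{pmatrix}\cos\theta&\beta\\-\gamma&\cos\theta\end{pmatrix}\]
tends to $U_0$ and has eigenvalues $e^{\pm i\theta}$, so it is of type $\pm(\frac2n,\frac1n)$. Since $\tr(JU)=w$, the assignment $a\mapsto iJ$, $b\mapsto iJU$ defines a representation of $\Gamma$, and thus $\rho_n\in\mathcal R_1$.

The matrix $R=-U^{(n+1)/2}$ is the square root of $U$ near $\left(\begin{smallmatrix}1&w/2\\0&1\end{smallmatrix}\right)$. Therefore
\[|\tr^2R-4|+|\tr[R,J]-2|\longrightarrow w^2/4<1.\]
By J\o rgensen's inequality \cite{Jor}, the left side is at least $1$ when $\langle R,J\rangle$ is discrete and non-elementary. This group is not an elementary Fuchsian group, since $R$ has order $n>2$ in $\mathrm{PSL}_2(\R)$ and $J$ moves its fixed point. So it is not discrete. As $\mathrm U(1,1)\to\mathrm{PSL}_2(\R)$ is proper, the image of $\rho_n$ is not discrete either.

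The surgery $Y$ is a Seifert manifold over the hyperbolic orbifold $(2,10,n)$, so $m\ne1$ in $\pi_1(Y)$. Suppose that $Y$ has a structure inducing $\rho_n$. Since $\rho_n(m)=\Id$, the developing map is not injective. By Lemma \ref{cover} it is a universal covering of $O$, and the kernel of the holonomy is a nontrivial subgroup of its deck group $\Z$. The holonomy group then acts properly discontinuously on a finite cover of $O$. So it is discrete, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{pf}

We show that the tube embeds in $Q$, glue its complement to $M$, and identify the result.

\subsection{Embedding the tube}

\begin{lemma}\label{embed}
Let $U_0$ be horizontal. There is $\delta>0$ such that $\iota$ is injective for every $U$ close enough to $U_0$ that is loxodromic, or elliptic of type $(\frac pn,\frac qn)$ with $\kappa<\delta$.
\end{lemma}

\begin{proof}
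Suppose that $\phi_t(x)=y$ with $x,y\in D$. We must show that $x=y$ and $t\in\Z$. It is enough to find a constant $B$, independent of $U$, such that $|t|\le B$, after subtracting a multiple of the period $n$ in the elliptic case. Indeed $F_0$ is an embedding, so $F$ is injective on $[-B,B]\times D$ for $U$ near $U_0$, and $F(t,x)=F(0,y)$ gives $t=0$ and $x=y$.

Fix a vector $e$ with $X_0^2e\ne0$. Then $(e,Xe,X^2e)$ is a basis of $\C^3$ for $X$ near $X_0$. When $X=X_0$, its last two vectors span $\ker X_0^2$, which misses the compact set $D$. So, for $X$ near $X_0$, each $x\in D$ can be written
\[x=[P_x(X)e],\qquad P_x(\zeta)=1+a_x\zeta+b_x\zeta^2,\]
with $a_x$ and $b_x$ bounded uniformly in $x$ and $X$. On a fixed disc around $0$ we have $|P_x-1|\le\frac12$. On this disc $g=\log P_y-\log P_x$ is holomorphic, and $|g'|,|g''|\le B$ for a uniform constant $B$. We may assume that the disc contains the eigenvalues of $X$. The divided difference
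\[g[\lambda,\mu]=\frac{g(\lambda)-g(\mu)}{\lambda-\mu}=\int_0^1g'(\mu+u(\lambda-\mu))\,du\]
is bounded by $B$ and is $B$-Lipschitz in $\lambda$.

The equation $\phi_t(x)=y$ says that $e^{tX}P_x(X)e=cP_y(X)e$ for some $c\in\C^*$. Apply to it a left eigenvector of $X$ with eigenvalue $\lambda$. This linear form does not vanish on $e$, since $e,Xe,X^2e$ span $\C^3$. We get $e^{t\lambda}=ce^{g(\lambda)}$. Hence, for any two distinct eigenvalues $\lambda$ and $\mu$,
\begin{equation}\label{key}
t\in g[\lambda,\mu]+\frac{2i\pi}{\lambda-\mu}\,\Z.
\end{equation}

If $U$ is loxodromic, choose $\lambda-\mu$ real. Taking real parts in \eqref{key} gives $|t|\le B$.

If $U$ is elliptic, \eqref{eig} and \eqref{key} give integers $j$ and $k$ with
\[t=g[\lambda,\mu]+\frac{jn}p=g[\lambda',\mu]+\frac{kn}q.\]
So $n|j/p-k/q|\le B|\lambda-\lambda'|=2\pi B|p-q|/n$, that is,
\[|jq-kp|\le2\pi B\kappa.\]
Take $\delta=1/(2\pi B)$. Then $jq=kp$, and $p$ divides $j$ because $p$ and $q$ are coprime. Thus $t$ is within $B$ of $n\Z$.
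\end{proof}

If $q=\pm1$, then $\kappa<\delta$ for all $U$ near $U_0$, by \eqref{kappa}. So $\iota$ is injective in each of the three items. From now on we use only this injectivity, and $U_0$ may be vertical.

\subsection{Gluing}

By Theorem \ref{ET} and Lemma \ref{interp}, every $\rho\in\mathcal R_1$ near $\rho_0$ is the holonomy of a structure on $M$, close to the initial one, that is given by $F$ near $T$. Let
\[N=Q\setminus\iota(\operatorname{int}W).\]
The map $\iota$ is an isomorphism from a collar of $T$ in $M$ onto a collar of $\partial N$ in $\iota(W)$. Hence the charts of $M$ and of $Q$ define a spherical CR structure on $M\cup_\iota N$, extending that of $M$.

\subsection{Identifying the surgery}

The embedding $\iota$ is equivariant for the circle actions, so $\iota(W)$ is a fibered neighborhood of a regular fiber of $Q$. Thus $N$ is Seifert fibered over a disc and contains all the exceptional fibers of $Q$.

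\paragraph{Case 1: $U$ is loxodromic.}
Here $N$ is the product of $S^1$ and a disc of $S^2$. It is a solid torus and $\pi_1(N)=\pi_1(Q)$. The curve $m$ bounds the disc $\iota(\{0\}\times D)$ in $Q$, so it is trivial in $N$. The surgery is of type $(0,1)$.

\paragraph{Case 2: $U$ is of type $(\frac pn,\frac qn)$ with $q=\pm1$.}
There is at most one exceptional fiber, so $N$ is a solid torus. Its preimage in $S^3$ is the exterior of the orbit $K$ of the center of $D$. The classes $nl$ and $m$ lift to loops on the boundary of this exterior. The first lift is an orbit, so its linking number with $K$ is $pq$. That of the second is $-1$, by the orientation of $m$. Hence the lift of $nl+pq\,m$ is null-homologous in the exterior of $K$, and $nl+pq\,m$ is null-homologous in $N$. This class is primitive, so it is the meridian of $N$. The surgery is of type $(n,pq)=(n,\pm p)$.

\paragraph{Case 3: $U$ is of type $(\frac pn,\frac qn)$ with $|p|,|q|>1$.}
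The manifold $N$ is the exterior of a regular fiber of $L(n,\alpha)$, that is, the torus knot complement $V(p,q,n)$. The map $\iota$ sends $l$ to a fiber and $m$ to a meridian of the knot. \qed

\begin{thebibliography}{FGK16}

\bibitem[Aco16]{Aco} M. Acosta. Spherical CR Dehn surgeries. \emph{Pacific J. Math.} 284 (2016), 257--282. arXiv:1509.04532.

\bibitem[BG04]{BG} N. Bergeron and T. Gelander. A note on local rigidity. \emph{Geom. Dedicata} 107 (2004), 111--131.

\bibitem[DF15]{DF} M. Deraux and E. Falbel. Complex hyperbolic geometry of the figure eight knot. \emph{Geom. Topol.} 19 (2015), 237--293.

\bibitem[Dou94]{Dou} A. Douady. Does a Julia set depend continuously on the polynomial? \emph{Proc. Sympos. Appl. Math.} 49 (1994), 91--138.

\bibitem[FG94]{FG} E. Falbel and N. Gusevskii. Spherical CR-manifolds of dimension 3. \emph{Bol. Soc. Brasil. Mat.} 25 (1994), 31--56.

\bibitem[FGK16]{FGK} E. Falbel, A. Guilloux, P.-V. Koseleff, F. Rouillier and M. Thistlethwaite. Character varieties for $\mathrm{SL}(3,\C)$: the figure eight knot. \emph{Exp. Math.} 25 (2016). arXiv:1412.4711.

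\bibitem[Gol99]{Gol} W. M. Goldman. \emph{Complex hyperbolic geometry}. Oxford University Press, 1999.

\bibitem[J\o r76]{Jor} T. J\o rgensen. On discrete groups of M\"obius transformations. \emph{Amer. J. Math.} 98 (1976), 739--749.

\bibitem[JM90]{JM} T. J\o rgensen and A. Marden. Algebraic and geometric convergence of Kleinian groups. \emph{Math. Scand.} 66 (1990), 47--72.

\bibitem[KP86]{KP} R. S. Kulkarni and U. Pinkall. Uniformization of geometric structures with applications to conformal geometry. In \emph{Lecture Notes in Math.} 1209, Springer, 1986.

\bibitem[MP20]{MP} S. Maloni and M. B. Pozzetti. Geometric limits of cyclic subgroups of $\mathrm{SO}_0(1,k+1)$ and $\mathrm{SU}(1,k+1)$. arXiv:2008.11653.

\bibitem[Sch07]{Sch} R. E. Schwartz. \emph{Spherical CR geometry and Dehn surgery}. Annals of Mathematics Studies 165, Princeton University Press, 2007.

\bibitem[Thu79]{Thu} W. P. Thurston. \emph{The geometry and topology of three-manifolds}. Princeton lecture notes, 1979.

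\bibitem[Wal68]{Wal} F. Waldhausen. On irreducible 3-manifolds which are sufficiently large. \emph{Ann. of Math.} 87 (1968), 56--88.

\bibitem[Wei25]{Wei} T. Weisman. Dehn filling in semisimple Lie groups. arXiv:2502.17592.

\end{thebibliography}

\end{document}
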